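\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Location of Maxwell eigenvalues]{Location of the dissipative eigenvalues
of Maxwell's equations by energy identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_b$ generate the evolution of Maxwell's equations outside a smooth bounded
connected obstacle in $\R^3$, under the boundary condition
$E_{tan}=\gamma(x)\,(\nu\wedge B_{tan})$ with $\gamma>0$ and $\gamma\neq1$
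everywhere. We show that every non-real eigenvalue $\lambda$ of $G_b$ satisfies
$|\re\lambda|\le C(|\im\lambda|^{1/2}+1)$. This contains a theorem of Colombini,
Petkov and Rauch, which has the exponent $1/2+\epsilon$ and allows non-real
eigenvalues in a thin neighborhood of the negative real axis. The proof uses only
integration by parts and basic facts on the Dirichlet problem for the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^3$ be a bounded connected open set whose exterior
$\Omega=\R^3\setminus\bar K$ is connected and has $C^\infty$ boundary $\Gamma$.
Write $\nu$ for the unit normal on $\Gamma$ directed into $\Omega$, and $v_{tan}$
for the tangential part of a vector $v$. Given a positive function
$\gamma\in C^\infty(\Gamma)$, we study the mixed problem
\begin{equation}\label{eq:1.1}
\begin{aligned}
&\partial_tE=\curl B,\qquad \partial_tB=-\curl E
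   &&\text{in }\R^+\times\Omega,\\
&E_{tan}=\gamma\,(\nu\wedge B_{tan})
   &&\text{on }\R^+\times\Gamma,
\end{aligned}
\end{equation}
with Cauchy data in $\mathcal H=L^2(\Omega;\C^6)$. It defines a contraction
semigroup $e^{tG_b}$ on $\mathcal H$, with $G_b(E,B)=(\curl B,-\curl E)$. By the
definition of the domain of $G_b$, for each $u=(E,B)\in D(G_b)$ there are fields
$u_k=(E_k,B_k)\in C_0^\infty(\R^3;\C^6)$ which satisfy the boundary condition and
for which
\begin{equation}\label{eq:1.2}
u_k\to u,\qquad \curl E_k\to\curl E,\qquad \curl B_k\to\curl B
\qquad\text{in }L^2(\Omega).
\end{equation}

An eigenvalue of $G_b$ in the half plane $\re z<0$ produces a solution of
\eqref{eq:1.1} whose total energy decays exponentially. Colombini, Petkov and
Rauch \cite{CPR1} showed that the spectrum in this half plane is discrete, and
that such eigenvalues prevent the completeness of the wave operators. In
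\cite[Theorem 1.1]{CPR2} they proved that, when $\gamma$ omits the value $1$,
these eigenvalues belong to $\Lambda_\epsilon\cup\mathcal R_N$ for all small
$\epsilon>0$ and all $N\in\N$. Here
\begin{align*}
\Lambda_\epsilon&=\{z\in\C:\ \re z<0,\
     |\re z|\le C_\epsilon(|\im z|^{1/2+\epsilon}+1)\},\\
\mathcal R_N&=\{z\in\C:\ \re z<0,\ |\im z|\le C_N(|\re z|+1)^{-N}\},
\end{align*}
with suitable constants $C_\epsilon,C_N>0$. Their proof passes to a
pseudodifferential system on $\Gamma$. It relies on Vodev's semi-classical
parametrix for the Dirichlet-to-Neumann map \cite{V1} and on Petkov's analysis
\cite{P1} of the analogous problem for the wave equation, which had been studied
by Majda \cite{M}. Later Vodev \cite{V2} built a parametrix for the Maxwell system
itself, and Petkov \cite{P2} used it to obtain a Weyl formula for the eigenvalues
near the negative real axis.

We give an elementary proof of the theorem of \cite{CPR2}, in the following
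stronger form.

\begin{theorem}\label{thm:1.1}
Suppose that $\gamma$ does not take the value $1$ on $\Gamma$. There is a constant
$C_0>0$ such that every eigenvalue $\lambda$ of $G_b$ with $\re\lambda<0$ is either
real or satisfies
\begin{equation}\label{eq:1.3}
|\re\lambda|\le C_0\big(|\im\lambda|^{1/2}+1\big).
\end{equation}
In particular $\lambda\in\Lambda_\epsilon\cup\mathcal R_N$ for all $\epsilon>0$ and
$N\in\N$, with $C_\epsilon=2C_0$ and any $C_N>0$.
\end{theorem}

The restriction $\re\lambda<0$, which is understood in \cite{CPR2} too, removes
only the eigenvalue $0$ of the static fields. Indeed, the semigroup is contractive,
and nonzero imaginary eigenvalues are excluded by Rellich's uniqueness theorem for
the Helmholtz equation and unique continuation. Theorem \ref{thm:1.1} shows that
all but finitely many of the eigenvalues counted in \cite{P2} are real. For a ball
and constant $\gamma$, the reality of the eigenvalues in a sector around the
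negative axis was observed in the Appendix of \cite{CPR2}.

If $u=(E,B)$ is an eigenfunction with eigenvalue $\lambda\ne0$, then in $\Omega$
\begin{equation}\label{eq:1.4}
\curl B=\lambda E,\qquad \curl E=-\lambda B,\qquad
\dive E=\dive B=0,\qquad \Delta u=\lambda^2u,
\end{equation}
so $u\in C^\infty(\Omega)$. Rather than restrict these equations to $\Gamma$, we
extend the boundary condition to $\Omega$. Once $\nu$ and $\gamma$ are extended,
the field $W=E_{tan}-\gamma\,\nu\wedge B$ solves a Dirichlet problem, and the energy
estimate for that problem makes $W$ small when $|\re\lambda|$ is large. Thus the
tangential electric energy density is close to $\gamma^2$ times the magnetic one.
On the other hand, for non-real $\lambda$ the total electric and magnetic energies
coincide. A Rellich identity then shows that the two tangential energies also
coincide, and are bounded from below, up to errors of size
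$|\lambda|/|\re\lambda|^2$. Since $\gamma\neq1$, this ratio cannot be small. The
same argument covers $\gamma<1$ and $\gamma>1$, and no subdivision of the spectral
half plane is needed.

The individual tools are classical. Lemma \ref{lem:2.1} is Poynting's theorem, with
a weight in the manner of Agmon. Lemma \ref{lem:2.2} comes from the Rellich identity
for the Maxwell stress tensor. This identity is used for stability estimates in
\cite{HMP,CMS}, and a related computation bounds boundary traces in
\cite[Section 3]{V2}. The multiplication by $\bar\lambda$ in Proposition
\ref{prop:2.3} is the usual coercivity argument at complex frequency, as in
\cite{BH}. These three estimates are proved in Section 2 and combined in Section 3.
The Appendix checks, starting from \eqref{eq:1.2}, that $W\in H^1_0(\Omega)$, so we
assume no regularity of $u$ up to $\Gamma$.

\section{Energy estimates near the boundary}

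We write $v\cdot w=\sum_jv_jw_j$ for the bilinear product on $\C^3$ and
$\|\cdot\|$ for the norm of $L^2(\Omega)$. Integrals are over $\Omega$ unless
otherwise indicated. From now on $u=(E,B)\in D(G_b)$ and
\[
G_bu=\lambda u,\qquad \|u\|=1,\qquad a:=-\re\lambda\ge1 .
\]
The constants $C$, and those implied by $O(\cdot)$, depend only on $\Omega$ and
$\gamma$.

Fix $\delta>0$ such that $d(x)=\dist(x,\Gamma)$ is smooth on
$\{x\in\bar\Omega:d(x)<3\delta\}$. Put $\rho=\chi(d)$, where $\chi$ is smooth,
$0\le\chi'\le1$, $\chi(s)=s$ for $s\le\delta$, and $\chi$ is constant for
$s\ge2\delta$. Then $\rho\in C^\infty(\bar\Omega)$ is bounded, positive in $\Omega$
and zero on $\Gamma$. Extend the normal and the tangential part to $\bar\Omega$ by
\[
\nu=\nabla\rho,\qquad v_{tan}=v-(\nu\cdot v)\nu .
\]
We have $|\nu|\le1$, with equality where $\rho<\delta$. Hence
$|\nu|^2=1+O(\rho)$, and for $v\in\C^3$
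\begin{equation}\label{eq:2.1}
|\nu\wedge v|^2=|v|^2-|\nu\cdot v|^2+O(\rho|v|^2)=|v_{tan}|^2+O(\rho|v|^2).
\end{equation}
Extend $\gamma$ to a smooth function on $\bar\Omega$ which is constant for large
$|x|$ and takes its values in $[\min_\Gamma\gamma,\max_\Gamma\gamma]$.

A factor $\rho$ removes all boundary terms. Precisely, if $F$ is a $C^1$ vector
field in $\Omega$ and both $F$ and $\dive(\rho F)$ are integrable, then
\begin{equation}\label{eq:2.2}
\int\dive(\rho F)=0 .
\end{equation}
To see this, take a smooth $\theta$ equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$, and integrate $\dive(\rho F)$ by parts against
$\theta_n=\theta(n\rho)\,(1-\theta(|x|/n))\in C_0^\infty(\Omega)$. As $n\to\infty$
we have $\theta_n\to1$ and $\rho\nabla\theta_n\to0$, pointwise and boundedly, so
dominated convergence applies.

\begin{lemma}\label{lem:2.1}
We have
\begin{equation}\label{eq:2.3}
\int\rho|u|^2\le\|\rho u\|\le\frac1a .
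\end{equation}
If $\im\lambda\neq0$, then $\|E\|^2=\|B\|^2=\frac12$.
\end{lemma}

\begin{proof}
By \eqref{eq:1.4},
\[
\dive(E\wedge\bar B)=\bar B\cdot\curl E-E\cdot\curl\bar B
=-\lambda|B|^2-\bar\lambda|E|^2 ,
\]
and the real part of this is $a|u|^2$. So \eqref{eq:2.2} with
$F=\rho\re(E\wedge\bar B)$ gives
\[
a\|\rho u\|^2=-2\re\int\rho\,\nu\cdot(E\wedge\bar B)
\le\int\rho|u|^2\le\|\rho u\|,
\]
which proves \eqref{eq:2.3}. For the fields $u_k$ of \eqref{eq:1.2}, the divergence
theorem and the boundary condition give
\begin{equation}\label{eq:2.4}
\int\dive(E_k\wedge\bar B_k)=\int_\Gamma E_k\cdot(\nu\wedge\bar B_k)\,dS
=\int_\Gamma\gamma\,|\nu\wedge B_k|^2\,dS\in\R .
\end{equation}
The left side tends to $-\lambda\|B\|^2-\bar\lambda\|E\|^2$. This number is
therefore real, that is, $(\im\lambda)(\|E\|^2-\|B\|^2)=0$.
\end{proof}

\begin{lemma}\label{lem:2.2}
For $v=E$ and for $v=B$,
\begin{equation}\label{eq:2.5}
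\|\nu\wedge v\|^2=\frac12\|v\|^2
+\re\int\rho\,\nu\cdot\big((\curl v)\wedge\bar v\big)+O(a^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
The $l$-th component of $(\curl v)\wedge\bar v$ is
$\sum_j\bar v_j(\partial_jv_l-\partial_lv_j)$. Since $\dive v=0$, the product rule
gives, for any smooth real vector field $X$,
\begin{multline*}
\dive\Big(\re\big((X\cdot v)\bar v\big)-\tfrac12|v|^2X\Big)
=\re\Big(X\cdot\big((\curl v)\wedge\bar v\big)\Big)\\
+\re\sum_{j,l}(\partial_jX_l)\,\bar v_jv_l-\tfrac12|v|^2\dive X .
\end{multline*}
Take $X=\rho\nu$. Then $\partial_jX_l=\nu_j\nu_l+O(\rho)$ and $\dive X=1+O(\rho)$.
By \eqref{eq:2.1}, the last two terms add up to
\[
|\nu\cdot v|^2-\tfrac12|v|^2+O(\rho|v|^2)
=\tfrac12|v|^2-|\nu\wedge v|^2+O(\rho|v|^2).
\]
All terms on the right side of the identity are integrable, so the left side has
integral zero by \eqref{eq:2.2}. The integral of the error is $O(a^{-1})$ by
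\eqref{eq:2.3}.
\end{proof}

We now measure how far the boundary condition is from holding inside $\Omega$. Set
\[
W=Mu:=E_{tan}-\gamma\,\nu\wedge B .
\]
This defines a $3\times6$ matrix $M(x)$, smooth on $\bar\Omega$ and constant for
large $|x|$, and the boundary condition in \eqref{eq:1.1} reads $Mu=0$ on $\Gamma$.
For every $f\in\mathcal H$ we have, in the sense of distributions,
\begin{equation}\label{eq:2.6}
\Delta(Mf)=M\Delta f+Lf,\qquad
Lf:=2\sum_j\partial_j\big((\partial_jM)f\big)-(\Delta M)f .
\end{equation}
The operator $L$ does not depend on $\lambda$ and is bounded from $L^2(\Omega)$ to
$H^{-1}(\Omega)$, the dual of $H^1_0(\Omega)$.

\begin{proposition}\label{prop:2.3}
We have $\|W\|\le C/a$.
\end{proposition}

\begin{proof}
The boundary condition gives $W\in H^1_0(\Omega)$ (see the Appendix). By
\eqref{eq:1.4} and \eqref{eq:2.6}, $(\Delta-\lambda^2)W=Lu$. Put
$J=(\|\nabla W\|^2+|\lambda|^2\|W\|^2)^{1/2}$. Pairing the equation with $\bar W$,
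and using $\|u\|=1$ and $|\lambda|\ge1$, we get
\[
\big|\,\|\nabla W\|^2+\lambda^2\|W\|^2\big|\le C\|W\|_{H^1(\Omega)}\le CJ .
\]
It follows that
\[
aJ^2=-\re\Big(\bar\lambda\big(\|\nabla W\|^2+\lambda^2\|W\|^2\big)\Big)
\le C|\lambda|J ,
\]
and so $|\lambda|\,\|W\|\le J\le C|\lambda|/a$.
\end{proof}

\section{Regions free of non-real eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
Since $K$ and $\Omega$ are connected, so is $\Gamma$, by the Jordan--Brouwer
theorem. Hence $1\notin[\min_\Gamma\gamma,\max_\Gamma\gamma]$, and with
$m=\min_\Gamma|1-\gamma^2|>0$,
\begin{equation}\label{eq:3.1}
\text{either}\quad 1-\gamma^2\ge m\ \text{ on }\Omega,
\qquad\text{or}\quad 1-\gamma^2\le-m\ \text{ on }\Omega .
\end{equation}
Let $\lambda$ be a non-real eigenvalue. Taking $C_0\ge1$, we may assume that
$a=-\re\lambda\ge1$. Set $\tau=|\lambda|/a^2$ and note that $a^{-1}\le\tau$. We shall
bound $\tau$ from below.

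Introduce
\[
Q=\int\rho\,E\cdot(\nu\wedge\bar B),\qquad
q=\int\rho\,\gamma\,|\nu\wedge B|^2\ge0 .
\]
The normal part of $E$ does not contribute to $Q$, and
$E_{tan}=\gamma\,\nu\wedge B+W$. So Proposition \ref{prop:2.3} and \eqref{eq:2.3}
give
\[
|Q-q|=\Big|\int\rho\,W\cdot(\nu\wedge\bar B)\Big|
\le\|W\|\,\|\rho B\|\le Ca^{-2}.
\]
By \eqref{eq:1.4}, the integral in \eqref{eq:2.5} equals $-\lambda\bar Q$ for $v=E$
and $-\lambda Q$ for $v=B$. In both cases its real part is $aq+O(\tau)$. Since
$\|E\|^2=\|B\|^2=\frac12$, Lemma \ref{lem:2.2} becomes
\begin{equation}\label{eq:3.2}
\|\nu\wedge E\|^2=\tfrac14+aq+O(\tau),\qquad
\|\nu\wedge B\|^2=\tfrac14+aq+O(\tau).
\end{equation}
On the other hand, \eqref{eq:2.1} and $E_{tan}=\gamma\,\nu\wedge B+W$ give
\begin{equation}\label{eq:3.3}
\int\Big||\nu\wedge E|^2-\gamma^2|\nu\wedge B|^2\Big|
\le C\int\big(\rho|u|^2+|W|\,|u|\big)\le\frac Ca\le C\tau .
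\end{equation}
Subtracting the two relations \eqref{eq:3.2} and using \eqref{eq:3.3}, we find
$\int(1-\gamma^2)|\nu\wedge B|^2=O(\tau)$. Now $q\ge0$, \eqref{eq:3.2} and
\eqref{eq:3.1} yield
\[
m\big(\tfrac14-C\tau\big)\le m\|\nu\wedge B\|^2
\le\Big|\int(1-\gamma^2)|\nu\wedge B|^2\Big|\le C\tau .
\]
Thus $\tau\ge1/C_1$, where $C_1>0$ depends only on $\Omega$ and $\gamma$. In other
words,
\[
a^2\le C_1|\lambda|\le C_1a+C_1|\im\lambda| .
\]
Hence $a\le C_1+(C_1|\im\lambda|)^{1/2}$, which proves \eqref{eq:1.3}. The last
assertion of the theorem holds because $t^{1/2}\le t^{1/2+\epsilon}+1$ for $t\ge0$
and $(-\infty,0)\subset\mathcal R_N$.
\end{proof}

\begin{remark}
The method also gives the extension to several obstacles stated in
\cite[Remark 3.2]{CPR2}. Let $\Gamma$ have several components, on which $1-\gamma$
may have different signs. We claim that, for each $N$, every eigenvalue with
$\re\lambda<0$ satisfies \eqref{eq:1.3} or lies in $\mathcal R_N$.

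Again let $\lambda$ be non-real and $a\ge1$. Section 2, \eqref{eq:3.2} and
\eqref{eq:3.3} remain valid, since they do not use \eqref{eq:3.1}. Choose a real
$\sigma\in C^\infty(\bar\Omega)$ with bounded support which equals the sign of
$1-\gamma$ near $\Gamma$. Then $\sigma(1-\gamma^2)\ge m-C\rho$, and $\nabla\sigma$
vanishes near $\Gamma$. For $l\ge1$, formula \eqref{eq:2.2} with
$F=\rho^{2l-1}\re(E\wedge\bar B)$ gives
$a\|\rho^lu\|^2\le l\,\|\rho^lu\|\,\|\rho^{l-1}u\|$, so that
$\|\rho^lu\|\le l!\,a^{-l}$. Put $D=\int\sigma(|E|^2-|B|^2)$. As in \eqref{eq:2.4},
the integral of $\dive(\sigma E_k\wedge\bar B_k)$ is real, and in the limit we get
\[
|\im\lambda|\,|D|\le\int|\nabla\sigma|\,|u|^2\le A_Na^{-N-1},
\]
with $A_N$ independent of $\lambda$. If $|\im\lambda|\le A_Na^{-N}$, then
$\lambda\in\mathcal R_N$ with $C_N=2^NA_N$. Otherwise $|D|\le a^{-1}\le\tau$. In
that case we take $X=\sigma\rho\nu$ in the proof of Lemma \ref{lem:2.2}, which
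inserts the weight $\sigma$ in every term of \eqref{eq:2.5} and in $Q$ and $q$. The
same subtraction as before gives
\[
m\|\nu\wedge B\|^2-Ca^{-1}\le\int\sigma(1-\gamma^2)|\nu\wedge B|^2
=-\tfrac12D+O(\tau)=O(\tau).
\]
Together with \eqref{eq:3.2}, this bounds $\tau$ from below, and \eqref{eq:1.3}
follows.
\end{remark}

\section{Appendix}

We verify that $W=Mu$ belongs to $H^1_0(\Omega)$. This would be immediate for
$u\in H^1(\Omega)$. To derive it from \eqref{eq:1.2} alone, we correct the fields
$u_k$ by gradients, a familiar device in the regularity theory of Maxwell's
equations (see for instance \cite{BS}). We use two textbook facts: the map
$\Delta-1:H^1_0(\Omega)\to H^{-1}(\Omega)$ is an isomorphism, and, $\Gamma$ being
smooth and compact, its inverse sends $L^2(\Omega)$ into $H^2(\Omega)$
\cite[Theorem 9.25]{B}.

Let $p_k\in H^2(\Omega)\cap H^1_0(\Omega)$ solve $(\Delta-1)p_k=\dive E_k$, and put
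$\tilde E_k=E_k-\nabla p_k\in H^1(\Omega)$. Since $\dive E_k\to\dive E=0$ in
$H^{-1}(\Omega)$, we have $p_k\to0$ in $H^1(\Omega)$. Therefore $\tilde E_k\to E$ in
$L^2(\Omega)$. Moreover $\dive\tilde E_k=-p_k$, so by \eqref{eq:1.2}
\[
\Delta\tilde E_k=-\nabla p_k-\curl\curl E_k\ \longrightarrow\
-\curl\curl E=\Delta E\qquad\text{in }H^{-1}(\Omega).
\]
Define $\tilde B_k$ from $B_k$ in the same way, and let
$\tilde u_k=(\tilde E_k,\tilde B_k)$. The gradient of a function in
$H^2(\Omega)\cap H^1_0(\Omega)$ is normal on $\Gamma$, so $\tilde u_k$ and $u_k$ have
the same tangential traces. Hence $M\tilde u_k\in H^1_0(\Omega)$. By
\eqref{eq:2.6}, the sequence
\[
(\Delta-1)(M\tilde u_k)=M(\Delta-1)\tilde u_k+L\tilde u_k
\]
converges in $H^{-1}(\Omega)$, so $M\tilde u_k$ converges in $H^1_0(\Omega)$. Its
limit in $L^2(\Omega)$ is $W$, and therefore $W\in H^1_0(\Omega)$.

\end{document}
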